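\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Two weight commutators on spaces of homogeneous type\\
via chains of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract:}
We give a short proof of the two weight theorem of Duong, Gong, Kuffner, Li,
Wick and Yang for iterated commutators of Calder\'on--Zygmund operators on
spaces of homogeneous type, with the same Dini hypothesis and the same powers of
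the $A_p$ constants. One covering lemma produces chains of balls along which both
the operator and the symbol telescope. No dyadic systems, maximal truncations or
second stopping time are needed. The lower bound, for complex symbols as well as
real ones, follows from the fact that $(b(x)-b(y))^m$ has rank at most $m+1$.
\end{minipage}
\end{center}

{\footnotesize\tableofcontents}

\section{Introduction and Statement of Main Results}

Coifman, Rochberg and Weiss \cite{CRW} identified BMO as the class of symbols
whose commutators with the Riesz transforms are bounded on $L^p$. Bloom \cite{B}
found the analogue for the Hilbert transform acting between two different
weighted spaces, and Holmes--Lacey--Wick \cite{HLW} carried his theorem to higher
dimensions. Lerner--Ombrosi--Rivera-R\'ios \cite{LOR1,LOR2} then used sparse
operators to obtain quantitative bounds for commutators of every order.
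Duong--Gong--Kuffner--Li--Wick--Yang \cite{DGKLWY} extended these bounds to
spaces of homogeneous type.

The proof of the upper bound in \cite{DGKLWY} has four stages:
\begin{enumerate}
\item a stopping time dominates the commutator by a sparse sum that contains the
oscillations of $b$ on enlarged cubes;
\item the enlarged cubes are distributed among adjacent dyadic systems;
\item a second stopping time, for $b$, augments each sparse family, and the
equivalence of the sparse and Carleson conditions shows that the new family is
sparse;
\item duality and iteration reduce the estimate to ordinary sparse operators.
\end{enumerate}
In $\mathbb R^n$, Lerner--Lorist--Ombrosi \cite{LLO2} have since streamlined the
first stage, and Laukkarinen--Lorist \cite{LL} have deduced its bilinear version
from sparse domination of the operator itself. Both arguments lead to a sparse
form in which the oscillations of $b$ remain to be estimated. On spaces of
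homogeneous type, the later paper \cite{GLS} quotes the first three stages from
\cite{DGKLWY}. This raises a question: can a single construction control the
operator and the symbol together? We show that it can.

We work in the setting of \cite{DGKLWY}. Thus $d$ is a symmetric quasi-metric on
$X$, with $d(x,y)\le A_0[d(x,z)+d(z,y)]$, and $\mu$ is a Borel measure for which
the balls $B(x,r)=\{y:d(x,y)<r\}$ are measurable and
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty,\qquad \mu(X)=\infty .
\]
Write $V(x,y)=\mu(B(x,d(x,y)))$, $\av{h}_E=\mu(E)^{-1}\int_Eh\,d\mu$ and
$w(E)=\int_Ew\,d\mu$.

\begin{defn}\label{def CZ}
A Calder\'on--Zygmund operator is a bounded linear operator $T$ on $L^2(X)$ with
$Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for a.e.\ $x\notin\operatorname{supp}f$, where
$|K(x,y)|\le C/V(x,y)$ and
\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le\frac{C}{V(x,y)}\,\omega\Big(\frac{d(x,x')}{d(x,y)}\Big)
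\end{equation}
whenever $d(x,x')\le(2A_0)^{-1}d(x,y)$. Here $\omega$ is continuous, increasing
and subadditive on $[0,1]$, and $\omega(0)=0$. The Dini condition is
$\int_0^1\omega(t)\,dt/t<\infty$.
\end{defn}

For a locally integrable, possibly complex-valued $b$, the iterated commutator is
\[
T_b^mf(x)=[b,[b,\dots,[b,T]\dots]]f(x)=T\big((b(x)-b)^mf\big)(x).
\]
Initially we take $f$ bounded, with bounded support, and such that $b$ is bounded
on $\{f\ne0\}$. These functions are dense in the weighted spaces below, and
operator norms are computed on them.

\begin{defn}
A weight is a positive locally integrable function $w$. For $1<p<\infty$ put
\[
[w]_{A_p}=\sup_B\,\av{w}_B\av{w^{1-p'}}_B^{p-1},\qquad
\|b\|_{\BMO_w(X)}=\sup_B\frac1{w(B)}\int_B|b-\av b_B|\,d\mu ,
\]
where $B$ runs over all balls. The classes $A_p$ and $\BMO_w(X)$ are defined by
the finiteness of these quantities, and $L^p_w(X)=L^p(X,w\,d\mu)$.
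\end{defn}

The main result is \cite[Theorem 1.3]{DGKLWY}.

\begin{thm}\label{thm upper}
Let $1<p<\infty$, $m\in\mathbb N$, $\lambda_1,\lambda_2\in A_p$ and
$\nu=(\lambda_1/\lambda_2)^{1/p}$. If $T$ is a Calder\'on--Zygmund operator
satisfying the Dini condition and $b\in\BMO_{\nu^{1/m}}(X)$, then
\[
\|T_b^m:L^p_{\lambda_1}(X)\to L^p_{\lambda_2}(X)\|
\le C\,\|b\|^m_{\BMO_{\nu^{1/m}}(X)}
\big([\lambda_1]_{A_p}[\lambda_2]_{A_p}\big)^{\frac{m+1}2\max\{1,\frac1{p-1}\}},
\]
where $C$ depends only on $X$, $T$, $p$ and $m$.
\end{thm}

Stages 2 and 3 above are needed because a dyadic stopping time subdivides a cube,
whereas $b$ must be controlled on an enlargement of that cube. Lemma
\ref{lem chain} removes this mismatch. It gives one sparse family in which every
ball $B$ is joined by a chain to almost every point of the enlarged ball $2B$.
Summing along these chains, first for $b$ and then for $T$, we get the pointwise
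bound
\[
|T_b^mf|\ls\|b\|^m_{\BMO_\eta(X)}\,(\A\eta)^m\A|f|,\qquad\eta=\nu^{1/m},
\]
with a single sparse operator $\A$. Theorem \ref{thm upper} follows by
multiplying operator norms. We quote no sparse or weighted estimate; the only
result on singular integrals that we import is the unweighted weak type $(1,1)$
of $T$.

The new point is this form of the chain lemma and its simultaneous use for $T$
and $b$. Several of the ingredients are due to others. Sparse domination from
weak type bounds goes back to Lacey \cite{La} and Lerner \cite{Le}; an abstract
dyadic version is in \cite{LLO1}. Avoiding maximal truncations by means of a
point that is good for two consecutive generations is an idea of Lerner--Ombrosi
\cite{LO}, see also \cite{Lo,LLO2}. Whitney balls were used in place of dyadic
cubes by Conde-Alonso--Di Plinio--Parissis--Vempati \cite{CDPV} to prove sparse
form bounds. The bound for the oscillation of $b$ by a sparse sum corresponds to
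\cite[Lemma 5.1]{LOR1}. The operator $(\A\eta)^m\A$, and its estimate through
intermediate weights, come from \cite{LOR2}.

For the converse, call $T$ \emph{non-degenerate} if there are $c_0,\overline C>0$
such that, for all $x\in X$ and $r>0$,
\begin{equation}\label{nondeg}
|K(x,y)|\ge\frac1{c_0\,\mu(B(x,r))}\quad\text{for some }
y\in B(x,\overline Cr)\setminus B(x,r).
\end{equation}
The following is \cite[Theorem 1.4]{DGKLWY}, with the dependence on the weights
made explicit.

\begin{thm}\label{thm lower}
Let $p,m,\lambda_1,\lambda_2,\nu$ be as in Theorem \ref{thm upper}. If $T$ is a
non-degenerate Calder\'on--Zygmund operator and $b\in L^1_{\rm loc}(X)$, then
\[
\|b\|^m_{\BMO_{\nu^{1/m}}(X)}\le
C\big([\lambda_1]_{A_p}[\lambda_2]_{A_p}\big)^{1/p}\,
\|T_b^m:L^p_{\lambda_1}(X)\to L^p_{\lambda_2}(X)\|,
\]
where $C$ depends only on $X$, $T$, $p$ and $m$.
\end{thm}

The proof in \cite{DGKLWY} uses medians, as in \cite{LOR2,Hy}, and so treats real
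symbols. Complex symbols were handled for $m=1$ in \cite{Hy,GLS}, and for all $m$
in $\mathbb R^n$ by J.~Li and K.~Li \cite{LiLi}, using extremal polynomials and a
division into three cases. Like these authors we freeze the kernel on a pair of
distant balls. One application of Auerbach's lemma then replaces the medians and
the cases. (That lemma is used for upper bounds in \cite{LL}.) We do not revisit
the weak factorisation, the examples or the product theory of \cite{DGKLWY}.

Section \ref{s2} lists the classical facts we need. Section \ref{s3} contains the
chain lemma and the pointwise bound. Theorems \ref{thm upper} and \ref{thm lower}
are proved in Sections \ref{s4} and \ref{s5}. The constants implicit in $\ls$ and
$\approx$ depend at most on $X$, $T$, $p$ and $m$, and never on a weight.

\section{Preliminaries on Spaces of Homogeneous Type}\label{s2}

\subsection{Passing to a Metric}

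There are a metric $\rho$ on $X$ and $\theta\in(0,1]$ with $\rho\approx d^\theta$;
see \cite{MS} or \cite[Proposition 14.5]{He}. From here to the end of Section
\ref{s4}, a ball is an open $\rho$-ball $B=B_\rho(x_B,r_B)$ with a specified
centre and radius, and $tB=B_\rho(x_B,tr_B)$. Fix $\kappa\ge3$, depending only on
$X$, so that for every $B$ there is a $d$-ball $B'$ with
\[
3B\subset B'\subset B^*:=\kappa B .
\]
The measure $\mu$ is doubling for $\rho$, and the $A_p$ condition holds on
$\rho$-balls with constant $\ls[w]_{A_p}$. With $c_B:=\av b_{B'}$ we have, for
every weight $\eta$,
\begin{equation}\label{bmo}
\int_{3B}|b-c_B|\,d\mu\le\|b\|_{\BMO_\eta(X)}\,\eta(B^*).
\end{equation}

\subsection{Covering and Weak Type Estimates}

We use the following classical results.
\begin{itemize}
\item The covering theorem \cite[Theorem 1.2]{He}: a family of balls with bounded
radii has a countable disjoint subfamily whose fivefold dilates cover the union
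of the family.
\item The maximal operator $Mh(x)=\sup_{B\ni x}\av{|h|}_B$ is of weak type
$(1,1)$, the sets $\{Mh>t\}$ are open, and $|h|\le Mh$ a.e.\
\cite[Chapters 1 and 2]{He}.
\item Under the Dini condition, $T$ extends to a bounded operator from $L^1(X)$ to
$L^{1,\infty}(X)$ \cite[Chapter III, Theorem 2.4]{CW}. By truncation, the kernel
representation remains valid for $f\in L^1(X)$.
\end{itemize}
The Dini condition also gives, for every ball $B$,
\begin{equation}\label{tail}
\int_{X\setminus2B}|K(x,y)-K(z,y)|\,|h(y)|\,d\mu(y)\ls Mh(z),\qquad x,z\in B.
\end{equation}
Indeed, if $j_0$ is a large constant and $j\ge j_0$, then by \eqref{smooth} the
annulus $2^jr_B\le\rho(z,y)<2^{j+1}r_B$ contributes at most
$C\omega(C2^{-j/\theta})Mh(z)$, and this is summable in $j$. On
$B_\rho(z,2^{j_0}r_B)\setminus2B$, both $|K(x,y)|$ and $|K(z,y)|$ are
$\ls1/\mu(B)$.

\section{Chains of Balls and Domination of Commutators}\label{s3}

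\begin{defn}
A countable family $\cS$ of balls is sparse if there are pairwise disjoint
measurable sets $E_B\subset B$, $B\in\cS$, with
$\mu(E_B)\ge\frac12\mu(\frac15B)$. Its sparse operator is
\[
\A h=\sum_{B\in\cS}\av h_{B^*}\chi_{B^*},\qquad h\ge0 .
\]
\end{defn}

The operator $\A$ is positive and symmetric. In a product of operators, a weight
$\eta$ stands for multiplication by $\eta$. Thus $(\A\eta)h=\A(\eta h)$, and the
adjoint of $(\A\eta)^j$ is $(\eta\A)^j$.

In the next lemma, $G_B$ should be thought of as the set of points that are good
for $B$. Consecutive balls of a chain share a good point, and the chain ends at a
ball for which $x$ itself is good.

\begin{lem}\label{lem chain}
There is $\eps\in(0,1)$, depending only on $X$, with the following property.
Suppose each ball $B$ is assigned a measurable set $G_B\subset3B$ with
$\mu(3B\setminus G_B)\le\eps\mu(B)$. Then any ball $R$ belongs to a sparse family
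$\cS$ such that, for every $B\in\cS$ and a.e.\ $x\in2B$, there is a chain
$B=B_0,B_1,\dots,B_n$ in $\cS$, $n\ge0$, with $x\in G_{B_n}$ and
\begin{equation}\label{chain}
x\in B_k,\qquad r_{B_k}\le\frac{r_{B_{k-1}}}{4\kappa},\qquad
\mu(B_k\cap G_{B_{k-1}}\cap G_{B_k})>0\qquad(1\le k\le n).
\end{equation}
\end{lem}

The first two conditions in \eqref{chain} imply that the balls of a chain are
distinct and that
\begin{equation}\label{nested}
3B_k^*\subset B_\rho(x,r_{B_{k-1}})\subset3B_{k-1}.
\end{equation}

\begin{proof}
The set $U_B=\{x\in3B:M\chi_{3B\setminus G_B}(x)>\sqrt\eps\}$ is open, contains
almost all of $3B\setminus G_B$, and satisfies $\mu(U_B)\ls\sqrt\eps\,\mu(B)$.

\emph{Construction.} Start with $\Omega_0=R^*$ and $\cS_0=\{R\}$. Given $\cS_k$,
let
\[
\Omega_{k+1}=\bigcup_{B\in\cS_k}U_B ,
\]
and let $\cS_{k+1}$ be a Whitney cover of $\Omega_{k+1}$. By this we mean a cover
by balls $B$ centred in $\Omega_{k+1}$ such that the balls $\frac15B$ are disjoint
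and $2\kappa r_B=\rho(x_B,X\setminus\Omega_{k+1})$. In particular,
\begin{equation}\label{whitney}
B^*\subset\Omega_{k+1},\qquad 3B^*\not\subset\Omega_{k+1}\qquad(B\in\cS_{k+1}).
\end{equation}
Inductively, the open sets $\Omega_k$ decrease and lie in $R^*\ne X$, so the
covering theorem provides such a cover at each step. Put $\cS=\bigcup_k\cS_k$.

\emph{Sparseness.} Let $B,P\in\cS_k$ with $P^*\cap B^*\ne\emptyset$. The distance
to $X\setminus\Omega_k$ is $1$-Lipschitz, so
$2\kappa r_P\le2\kappa r_B+\kappa r_B+\kappa r_P$. (For $k=0$ we have $P=B$.) Hence
$r_P\le3r_B$ and $P\subset7B^*$. Summing over all such $P$,
\[
\mu(3B\cap\Omega_{k+1})\le\sum_P\mu(U_P)\ls\sqrt\eps\sum_P\mu(\tfrac15P)
\le\sqrt\eps\,\mu(7B^*).
\]
By doubling, if $\eps$ is small enough, then for all $B\in\cS_k$,
\begin{equation}\label{thin}
\mu(D\cap\Omega_{k+1})\le\tfrac12\mu(D)\quad
\text{for every ball $D\subset3B$ with $r_D\ge r_B/(4\kappa)$.}
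\end{equation}
The sets $E_B=\frac15B\setminus\Omega_{k+1}\subset\Omega_k\setminus\Omega_{k+1}$ are
pairwise disjoint, so \eqref{thin} with $D=\frac15B$ shows that $\cS$ is sparse.
Moreover $\sum_k\mu(\Omega_k)\ls\sum_{B\in\cS}\mu(E_B)\le\mu(R^*)$, so
$\bigcap_k\Omega_k$ is a null set.

\emph{Chains.} Let $x$ lie outside $\bigcap_k\Omega_k$ and outside all the null
sets $3B\setminus(G_B\cup U_B)$, $B\in\cS$. Suppose $x\in2B$ with $B\in\cS_k$. If
$x\in G_B$, the chain ends at $B$. Otherwise $x\in U_B\subset\Omega_{k+1}$, so $x$
belongs to some $P\in\cS_{k+1}$. The set $\Omega_{k+1}$ contains
$B_\rho(x,r_P)\subset P^*$, but by \eqref{thin} it does not contain
$B_\rho(x,r_B/(4\kappa))$. Hence $r_P\le r_B/(4\kappa)$, and so $3P^*\subset3B$. By
\eqref{whitney}, $3P^*$ contains a point of $3B\setminus U_B$. Therefore
\[
\mu(P\setminus G_B)+\mu(P\setminus G_P)\le\sqrt\eps\,\mu(3P^*)+\eps\mu(P)<\mu(P)
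\]
if $\eps$ is small enough. We take $P$ as the next ball and repeat. The process
ends because $x\notin\bigcap_k\Omega_k$.
\end{proof}

\begin{thm}\label{thm pointwise}
Let $T$ be a Calder\'on--Zygmund operator satisfying the Dini condition, let
$\eta$ be any weight, and let $\|b\|_{\BMO_\eta(X)}\le1$. Suppose that $f$ vanishes
outside a ball $R$ and that $f,\,b^mf\in L^1(X)$. Then there is a sparse family
$\cS\ni R$ such that
\begin{alignat}{2}
|b-c_B|^j&\ls(\A\eta)^j\chi_{B^*}&\qquad&
\text{a.e.\ on }2B\quad(B\in\cS,\ 0\le j\le m),\label{symbol}\\
|T_b^mf|&\ls(\A\eta)^m\A|f|&&\text{a.e.\ on }R.\label{pointwise}
\end{alignat}
\end{thm}

\begin{proof}
For each ball $B$ fix representatives of $T(b^jf\chi_{2B})$, $0\le j\le m$. By
linearity, $T(h\chi_{2B})$ is then defined at every point, for all $h$ in the span
of $f,bf,\dots,b^mf$. Put
\[
f_{B,j}=(b-c_B)^jf\chi_{2B},\qquad a_{B,j}=\av{|f_{B,j}|}_{B^*},
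\]
and let $G_B$ be the set of points of $3B$ at which
\[
|b-c_B|\le\Lambda\av\eta_{B^*}\qquad\text{and}\qquad
|Tf_{B,j}|+Mf_{B,j}\le\Lambda a_{B,j}\quad(0\le j\le m).
\]
By \eqref{bmo}, Chebyshev's inequality and the weak type of $T$ and $M$, we have
$\mu(3B\setminus G_B)\ls\Lambda^{-1}\mu(B)$. Fix a constant $\Lambda$ large enough
for Lemma \ref{lem chain} to apply, and let $\cS$ be the resulting family. Given a
chain, $z_k$ will denote a point of $B_k\cap G_{B_{k-1}}\cap G_{B_k}$.

\emph{The symbol.} Take a chain for $B\in\cS$ and $x\in2B$, and write
$\eta_k=\av\eta_{B_k^*}$. Comparison with $b(z_k)$ gives
$|c_{B_k}-c_{B_{k-1}}|\le\Lambda(\eta_k+\eta_{k-1})$. Also
$|b(x)-c_{B_n}|\le\Lambda\eta_n$. Thus
\[
|b(x)-c_B|\le2\Lambda(\eta_0+\dots+\eta_n).
\]
The balls $B_k^*$ decrease by \eqref{nested}, so
$(\A\eta)\chi_{B_k^*}\ge\sum_{l=k}^n\eta_l\chi_{B_l^*}$ everywhere. Applying this $j$
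times gives
\[
(\A\eta)^j\chi_{B^*}(x)\ge\sum_{0\le k_1\le\dots\le k_j\le n}\eta_{k_1}\cdots\eta_{k_j}
\ge\frac1{j!}(\eta_0+\dots+\eta_n)^j ,
\]
and \eqref{symbol} follows.

\emph{The operator.} For $B,P\in\cS$ with $2P\subset2B$, and $h$ in the span of
$f,\dots,b^mf$, we have
\begin{equation}\label{rep}
T(h\chi_{2B})(z)-T(h\chi_{2P})(z)=\int_{2B\setminus2P}K(z,y)h(y)\,d\mu(y),
\qquad z\in P\setminus Z .
\end{equation}
Here $Z$ is a null set, which by linearity and countability can be chosen
independent of $h$, $B$ and $P$. Take a chain for $R$ and $x\in R\setminus Z$, and
choose the points $z_k$ outside $Z$. With $x$ fixed, set $h=(b(x)-b)^mf$ and
$u_k=T(h\chi_{2B_k})$, so that $T_b^mf(x)=u_0(x)$. Expanding
$\big((b(x)-c_{B_k})-(b-c_{B_k})\big)^m$ shows that
\[
|u_k|+M(h\chi_{2B_k})\ls s_k:=\sum_{j=0}^m|b(x)-c_{B_k}|^{m-j}a_{B_k,j}
\qquad\text{on }G_{B_k}.
\]
In particular $|u_n(x)|\ls s_n$. Since $x\in B_{k-1}$, the first inclusion in
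\eqref{nested} gives $2B_k\subset2B_{k-1}$. We use \eqref{rep} and \eqref{tail} to
move from $x$ to $z_k$:
\[
|u_{k-1}(x)-u_k(x)|\le|u_{k-1}(z_k)-u_k(z_k)|+CM(h\chi_{2B_{k-1}})(z_k)
\ls s_{k-1}+s_k .
\]
Summing over $k$, we obtain
\begin{equation}\label{sum}
|T_b^mf(x)|\ls\sum_{k=0}^ns_k
\le\sum_{j=0}^m\sum_{B\in\cS}a_{B,j}\,|b(x)-c_B|^{m-j}\chi_B(x).
\end{equation}

\emph{Conclusion.} By \eqref{symbol} and the symmetry of $\A$,
\[
a_{B,j}\ls\frac1{\mu(B^*)}\int_X|f|\,(\A\eta)^j\chi_{B^*}\,d\mu
=\av{(\eta\A)^j|f|}_{B^*}.
\]
Apply \eqref{symbol} to the other factor in \eqref{sum} as well. By monotone
convergence,
\[
|T_b^mf|\ls\sum_{j=0}^m(\A\eta)^{m-j}
\Big(\sum_{B\in\cS}\av{(\eta\A)^j|f|}_{B^*}\chi_{B^*}\Big)
=\sum_{j=0}^m(\A\eta)^{m-j}\A(\eta\A)^j|f|
\]
a.e.\ on $R$. Each of the $m+1$ terms equals $(\A\eta)^m\A|f|$.
\end{proof}

\section{Upper Bound: Proof of Theorem \ref{thm upper}}\label{s4}

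Put $\alpha=\max\{1,\frac1{p-1}\}$. The following lemma is well known for dyadic
cubes. We adapt Moen's proof \cite{Mo} to balls, using a maximal function with an
enlarged denominator as in \cite{NTV}.

\begin{lem}\label{lem Ap}
If $\cS$ is sparse and $w\in A_p$, then
$\|\A h\|_{L^p_w(X)}\ls[w]_{A_p}^\alpha\|h\|_{L^p_w(X)}$ for all $h\ge0$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\cS$ is finite. For a weight $v$ let
\[
M_vg=\sup_{B\in\cS}\frac{\chi_{B^*}}{v(5B^*)}\int_{B^*}|g|\,v\,d\mu .
\]
This operator is a contraction on $L^\infty$, and by the covering theorem it is of
weak type $(1,1)$ for $v\,d\mu$ with constant $1$. Hence it is bounded on
$L^q_v(X)$, $1<q<\infty$, with a constant depending only on $q$.

Let $\sigma=w^{1-p'}$. Fix $B\in\cS$ and write $D=5B^*$, $E=E_B$. Since
$\mu(D)\ls\mu(E)$, the $A_p$ condition and H\"older's inequality give
\begin{equation}\label{ApE}
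w(D)^{1/p}\sigma(D)^{1/p'}\ls[w]_{A_p}^{1/p}\mu(E)
\le[w]_{A_p}^{1/p}w(E)^{1/p}\sigma(E)^{1/p'} .
\end{equation}
The ratios $s=\sigma(D)/\sigma(E)$ and $t=w(D)/w(E)$ are at least $1$, and
$p\alpha=\max\{p,p'\}$. Therefore
$s^{1/p}t^{1/p'}\le(s^{1/p'}t^{1/p})^{p\alpha-1}\ls[w]_{A_p}^{\alpha-1/p}$. Using the
first inequality in \eqref{ApE} once more,
\[
\frac{\sigma(D)w(D)}{\mu(B^*)}\ls[w]_{A_p}^{1/p}\sigma(D)^{1/p}w(D)^{1/p'}
\ls[w]_{A_p}^\alpha\,\sigma(E)^{1/p}w(E)^{1/p'} .
\]
For $f,g\ge0$, H\"older's inequality and the disjointness of the sets $E_B$ now give
\begin{align*}
\int_X\A(f\sigma)\,gw\,d\mu
&\ls[w]_{A_p}^\alpha\sum_{B\in\cS}\Big(\sigma(E_B)^{1/p}\inf_BM_\sigma f\Big)
\Big(w(E_B)^{1/p'}\inf_BM_wg\Big)\\
&\le[w]_{A_p}^\alpha\|M_\sigma f\|_{L^p_\sigma(X)}\|M_wg\|_{L^{p'}_w(X)}
\ls[w]_{A_p}^\alpha\|f\|_{L^p_\sigma(X)}\|g\|_{L^{p'}_w(X)} .
\end{align*}
Since $\|f\|_{L^p_\sigma(X)}=\|f\sigma\|_{L^p_w(X)}$, the lemma follows by duality.
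\end{proof}

\begin{proof}[Proof of Theorem \ref{thm upper}]
The function $\eta=\nu^{1/m}$ is a weight by H\"older's inequality, and we may
assume that $\|b\|_{\BMO_\eta(X)}=1$. For $0\le i\le m$ let
$w_i=\lambda_2\eta^{ip}=\lambda_1^{i/m}\lambda_2^{1-i/m}$. By H\"older's inequality,
$[w_i]_{A_p}\le[\lambda_1]_{A_p}^{i/m}[\lambda_2]_{A_p}^{1-i/m}$. Multiplication by
$\eta$ is an isometry from $L^p_{w_i}(X)$ to $L^p_{w_{i-1}}(X)$. So for $f$ and $R$ as
in Theorem \ref{thm pointwise}, \eqref{pointwise} and Lemma \ref{lem Ap} give
\[
\|\chi_RT_b^mf\|_{L^p_{\lambda_2}(X)}
\ls\Big(\prod_{i=0}^m[w_i]_{A_p}^\alpha\Big)\|f\|_{L^p_{\lambda_1}(X)}
\le\big([\lambda_1]_{A_p}[\lambda_2]_{A_p}\big)^{\frac{m+1}2\alpha}
\|f\|_{L^p_{\lambda_1}(X)} .
\]
The constant does not depend on $R$. Letting the radius of $R$ tend to infinity
proves the theorem.
\end{proof}

This argument applies directly to every $f\in L^p_{\lambda_1}(X)$ that vanishes
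outside a ball $R$. Such an $f$ is integrable, and so is $b^mf$. Indeed,
\eqref{symbol}, for the family attached to the zero function, gives
$\int|b-c_R|^m|f|\,d\mu\ls\int_{R^*}(\eta\A)^m|f|\,d\mu$, and
$(\eta\A)^m|f|\in L^p_{\lambda_2}(X)\subset L^1_{\rm loc}(X)$.

\section{Lower Bound: Proof of Theorem \ref{thm lower}}\label{s5}

In this section balls are again $d$-balls. Auerbach's lemma
\cite[II.E.11]{Wo} states that a finite-dimensional normed space has a basis of
unit vectors whose coordinate functionals have norm one. Apply it to a subspace
$W\subset L^1(F)$ of dimension $\ell$, where $\mu(F)<\infty$, and extend the
functionals by the Hahn--Banach theorem. This yields functions
$\varphi_1,\dots,\varphi_\ell$ such that
\begin{equation}\label{auerbach}
|\varphi_i|\le\chi_F,\qquad
\|v\|_{L^1(F)}\le\sum_{i=1}^\ell\Big|\int_Fv\varphi_i\,d\mu\Big|\qquad(v\in W).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm lower}]
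Let $N$ be the norm of $T_b^m$, which we may assume finite, and fix $B=B(x_0,r)$.
For $L\ge4A_0^2$, condition \eqref{nondeg} gives a point $y_0$ with
$Lr\le d(x_0,y_0)<\overline CLr$ such that $K_0=K(x_0,y_0)$ satisfies
$|K_0|^{-1}\le c_0\mu(B(x_0,Lr))$. Let $\widetilde B=B(y_0,r)$. For $x\in B$ and
$y\in\widetilde B$ we have $d(x_0,y)\ge Lr/(2A_0)$ and $d(x,y)\ge r$, so
\eqref{smooth} gives
\[
|K(x,y)-K_0|\le|K(x,y)-K(x_0,y)|+|K(x_0,y)-K_0|
\le\frac{C\omega(2A_0/L)}{\mu(B(x_0,Lr))},
\]
with $C$ independent of $L$. We can therefore fix $L$, depending only on $X$, $T$
and $m$, so that
\begin{equation}\label{frozen}
|K-K_0|\le\frac{|K_0|}{2(m+1)}\qquad\text{on }B\times\widetilde B .
\end{equation}
The ball $D=B(x_0,A_0(\overline CL+1)r)$ contains $B\cup\widetilde B$, and
$|K_0|^{-1}\ls\mu(D)\approx\mu(B)\approx\mu(\widetilde B)$.

Let $F=\widetilde B\cap\{|b|\le n\}$ with $n$ large, and apply \eqref{auerbach} to
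the span $W$ of $1,b,\dots,b^m$ in $L^1(F)$. Then $\ell\le m+1$, and
$v_x=(b(x)-b)^m$ belongs to $W$ for every $x$. For a.e.\ $x\in B$ we have
$T_b^m\varphi_i(x)=\int_FK(x,\cdot)v_x\varphi_i\,d\mu$, so by \eqref{frozen},
\[
|K_0|\,\|v_x\|_{L^1(F)}\le\sum_{i=1}^\ell\Big|\int_FK_0v_x\varphi_i\,d\mu\Big|
\le\sum_{i=1}^\ell|T_b^m\varphi_i(x)|+\frac{|K_0|}2\|v_x\|_{L^1(F)} .
\]
The last term is finite and can be absorbed. Write $\sigma_i=\lambda_i^{1-p'}$.
Integrating over $B$, using H\"older's inequality and letting $n\to\infty$, we get
\[
\int_B\int_{\widetilde B}|b(x)-b(y)|^m\,d\mu(y)\,d\mu(x)
\ls\mu(B)\,N\,\lambda_1(D)^{1/p}\sigma_2(B)^{1/p'} .
\]
Now $\av{|b-\av b_B|}_B\le2\av{|b-\av b_{\widetilde B}|}_B$ and
$\av{\sigma_1}_B\ls\av{\sigma_1}_D$. Jensen's inequality and the two $A_p$
conditions therefore give
\[
\av{|b-\av b_B|}_B^m\ls N\av{\lambda_1}_D^{1/p}\av{\sigma_2}_B^{1/p'}
\ls\frac{N\big([\lambda_1]_{A_p}[\lambda_2]_{A_p}\big)^{1/p}}
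{\av{\sigma_1}_B^{1/p'}\av{\lambda_2}_B^{1/p}} .
\]
By the inequalities of H\"older and Jensen, the denominator is at least
$\av{\nu^{-1}}_B\ge\av{\nu^{1/m}}_B^{-m}$. Dividing by $\av{\nu^{1/m}}_B^m$ and
taking the supremum over $B$ proves the theorem.
\end{proof}

\end{document}
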